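# A short proof of the energy cascade for mixed 3- and 4-wave kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Staffilani and Tran showed that radial solutions of a kinetic equation with three collision operators lose energy, immediately or in finite time, when the initial energy has a polynomial tail. We give a short, self-contained proof. The three operators are instances of one formula, which bounds the energy flux through each frequency from below. A weighted sum of these bounds is a Riccati inequality, and this proves the cascade. The same flux gives the compactness needed for global existence. The argument also enlarges the range of immediate cascade.

## 1. Introduction

### 1.1 The equation

Let $\omega=C|k|^{1/\theta}$ on $\mathbb R^3$, with $0<\theta<1$. Up to a constant factor, a radial density $f$ corresponds to the measure $F=f(\omega)\,\omega^{3\theta-1}d\omega$ on $[0,\infty)$. Write $\langle\phi,F\rangle=\int\phi\,dF$. The mass is $\langle1,F\rangle$ and the energy is $\langle\omega,F\rangle$.

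Let $p,r,q$ be the kernel factors called $\bar{\mathfrak P},\bar{\mathfrak R},\bar{\mathfrak Q}$ in [ST], and put
$$P=\omega^{3\theta-1}p,\qquad R=\omega^{2\theta-1}r,\qquad Q=\omega^{3\theta-1}q .$$
The radial equation $\partial_tf=C_{12}[f]+C_{22}[f]+C_{31}[f]$ studied in [ST] is
$$
\begin{aligned}
\frac d{dt}\langle\phi,F\rangle={}&c_1\int_{\omega_0=\omega_1+\omega_2}P_0P_1P_2\,[f_1f_2-f_0(f_1+f_2)]\,(\phi_0-\phi_1-\phi_2)\\
&+3c_2\int_{\omega_0+\omega_1=\omega_2+\omega_3}R_0R_1R_2R_3\,(\min_i\omega_i)^\theta(\max_i\omega_i)^\gamma f_0f_1f_2\,(\phi_2+\phi_3-\phi_0-\phi_1)\\
&+c_3\int_{\omega_0=\omega_1+\omega_2+\omega_3}Q_0Q_1Q_2Q_3\,[f_1f_2f_3-f_0(f_1f_2+f_2f_3+f_1f_3)]\,(\phi_0-\phi_1-\phi_2-\phi_3).
\end{aligned}\tag{1}
$$
Subscripts on functions denote evaluation at $\omega_i\ge0$. Each integral is taken against the delta function of the indicated resonance. The constants $c_j\ge0$ are not all zero.

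We use the following hypotheses, all contained in Assumption X of [ST].

* The functions $p,q,r,P,Q,R$ are continuous and nondecreasing on $[0,\infty)$, and $P(0)=Q(0)=R(0)=0$.
* For $\omega\ge1$ we have $p\asymp\omega^{1+\varpi_1}$, $r\asymp\omega^{1+\varpi_2}$, $q\asymp\omega^{1+\varpi_3}$ and $R'\asymp\omega^{\kappa_2}$, where $\varpi_j\in[-1,0]$ and $\kappa_2\ge-1$.
* With $\gamma\in[0,1]$ and $\alpha\in(0,1)$,
$$3\varpi_1+3\theta+\alpha>0,\quad 4\varpi_3+3\theta+\alpha>0,\quad 3\varpi_2+2-2\theta>0,\quad\gamma+\kappa_2\ge0,$$
$$3\theta+2\varpi_1\le0,\quad 3\theta+2\varpi_3\le0,\quad\theta+\varpi_2\le0\le2\varpi_2+\theta+\gamma .$$

A *solution* is a narrowly continuous family $(F_t)_{t\ge0}$ of finite nonnegative measures that satisfies the time integral of (1) for all $\phi\in C_c^2([0,\infty))$ with $\phi'(0)=0$. Formula (6) below writes this out for measures. Let $T^*$ be the supremum of the times $T$ for which the energy is constant on $[0,T)$.

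### 1.2 Previous results

Let $F_0$ have finite mass $M$ and finite energy $E$. The main theorem of [ST] asserts first that there is a global solution with mass at most $M$. Suppose further that
$$\int_{[N,\infty)}\omega\,dF_0\ge C_{\rm in}N^{-\sigma}\quad\text{for all large }N,\tag{2}$$
with $C_{\rm in}>0$ and $0<\sigma<\sigma_0:=3\varpi_2+2-2\theta+\kappa_2+\gamma$. The theorem then asserts that $T^*<\infty$, and that $T^*=0$ if
$$\sigma<\frac15\min\Big\{\frac{4\varpi_3+3\theta+\alpha}3,\ \frac{3\varpi_1+3\theta+\alpha}2,\ \frac{4\varpi_2+\alpha+\gamma}6,\ \sigma_0-\sigma\Big\}.\tag{3}$$

The proof in [ST] divides each dyadic frequency range into a growing number of overlapping cells. It sorts times into classes according to how the solution is spread over the cells. It then estimates the measure of each class, using among other things a combinatorial selection of cells. I know of no other proof.

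Earlier, Soffer and Tran [SoT] proved a finite-time cascade for the acoustic 3-wave equation. Energy transfer as $t\to\infty$ for 4-wave equations was proved in [EV, ST2].

### 1.3 What is new

Put
$$\beta_1=3\theta+3\varpi_1+1,\quad\beta_2=3\varpi_2+\gamma+1,\quad\beta_3=3\theta+4\varpi_3+1,\qquad m_1=m_2=2,\quad m_3=3 .$$

**Theorem.** *Let $F_0\ge0$ have finite mass $M$ and finite energy $E$.*

**(a)** *There is a global solution with mass at most $M$ and energy at most $E$ at all times.*

**(b)** *If (2) holds with $\sigma<\beta_j/(m_j-1)$ for some $j$ with $c_j>0$, then every solution has $T^*=0$.*

**(c)** *If $c_2=0$ and $c_j>0$, then every solution satisfies*
$$T^*\le C\,N^{-\beta_j}\,\langle(\omega-N)_+,F_0\rangle^{1-m_j}\qquad\text{for all }N\ge1 .$$

This implies the assertions of §1.2. Indeed, comparing $R\asymp\omega^{2\theta+\varpi_2}$ with the integral of $R'\asymp\omega^{\kappa_2}$ forces
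$$\kappa_2=2\theta+\varpi_2-1 .$$
(The example in [ST, Remark 1] omits the $-1$.) Hence $0<\sigma_0=4\varpi_2+\gamma+1<\beta_2$. Also $\beta_1,\beta_3>0$, because $\alpha<1$.

* If $c_2>0$, part (b) gives $T^*=0$ in the whole range $\sigma<\sigma_0$. Outside (3), only $T^*<\infty$ was known.
* If $c_2=0$, part (c) gives $T^*<\infty$ for every $\sigma$. Condition (3) implies $\sigma<\min(\beta_1/10,\beta_3/15)$, so under (3) part (b) gives $T^*=0$.

Two points in the wording of [ST] need correction, and §6 gives a counterexample for each. First, its definition of solution also asks that $t\mapsto F_t$ be $C^1$. For some admissible data no such solution exists, so we use the integrated equation alone. Second, two of its three-dimensional kernels, as printed, do not reduce to (1). Its estimates all concern (1), which is the equation treated here.

The proof uses only textbook analysis, but it borrows three ideas. Monotonicity for concave test functions comes from [L, EV] and is also used in [ST]. Testing with $\min(\omega,N)$ and summing over shells is the gelation argument of Escobedo–Mischler–Perthame [EMP], in the form given by Fournier [F]. That a low-frequency bulk makes the 4-wave operator act quadratically appears in [EV, KV].

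## 2. One formula for the three operators

Each monomial in (1) contains two or three factors $f$. Take their frequencies as the integration variables, using $Pf\,d\omega=p\,dF$, $Rf\,d\omega=r\omega^{-\theta}dF$ and $Qf\,d\omega=q\,dF$. Write these frequencies in increasing order, as $y\le z$ for $j=1$ and as $x\le y\le z$ for $j=2,3$. Put $w=x+y-z$ and define:

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $s$ | $y$ | $y-x$ | $y+x$ |
| $S$ | $\phi(y)$ | $\phi(y)-\phi(x)$ | $\phi(y)+\phi(x)$ |
| $W$ | $p(y)p(z)$ | $r(x)r(y)r(z)(yz)^{-\theta}$ | $q(x)q(y)q(z)$ |
| $A_+$ | $P(z+s)$ | $R(z+s)(z+s)^\gamma$ | $Q(z+s)$ |
| $A_-$ | $P(z-s)$ | $R(z-s)z^\gamma$ | $Q(z-s)$ |
| $A_0$ | $0$ | $R(w)(w/x)^\theta z^\gamma$ | $0$ |

Set $A_-=0$ if $z\le s$ and $A_0=0$ if $w\le0$, and omit the corresponding terms below. For $j=2$, set $W=0$ when $y=0$. In all cases $A_+\ge A_-\ge A_0\ge0$.

For $j=1,3$, the monomial without $f_0$ merges all the waves into $z+s$, at rate $WA_+$. The other monomials, one for each position of the largest variable, split $z$ into $z-s$ and copies of the smaller waves, at rate $WA_-$.

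For $j=2$, average over the three choices $\omega_2=x,y,z$. They give $\omega_3=z+s,\ z-s,\ w$, at rates $WA_+,\ WA_-,\ WA_0$.

The collisions with rates $WA_+,WA_-,WA_0$ lower $\langle\phi,F\rangle$ by $u$, $v-u$, $u_0$ respectively, where
$$u=S+\phi(z)-\phi(z+s),\quad v=2\phi(z)-\phi(z+s)-\phi(z-s),\quad u_0=\phi(x)+\phi(y)-\phi(z)-\phi(w).\tag{4}$$
Thus, with
$$K_j\phi=W\big[(A_+-A_-)\,u+A_-\,v+A_0\,u_0\big],\tag{5}$$
the integrated equation is
$$\langle\phi,F_t\rangle=\langle\phi,F_0\rangle-\sum_jc_j\int_0^t\!\!\int K_j\phi\;dF_\tau^{\otimes}\,d\tau .\tag{6}$$
Here $F^\otimes$ is $F^{\otimes2}$ for $j=1$ and $F^{\otimes3}$ for $j=2,3$. The integrals with $c_j>0$ are required to converge absolutely.

Let
$$g_N(\omega)=\min(\omega,N),\qquad\lambda=\tfrac54,\qquad e_N=\int_{[N,\lambda N)}\omega\,dF .$$
The integral of $K_jg_N$ measures the energy flux through the frequency $N$.

**Lemma 1.** *If $\phi$ is nonnegative and concave, each of the three terms in (5) is nonnegative. Moreover, for $F\ge0$ and $N\ge1$,*
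$$\int K_jg_N\,dF^\otimes\gtrsim\mu\,N^{\beta_j}e_N^{m_j},\tag{7}$$
*where $\mu=1$ for $j=1,3$, and $\mu=\int_{[0,N/2]}r\,dF$ for $j=2$.*

*Proof.* The increments of a concave function decrease. This gives $v\ge0$, $u_0\ge0$ and, for $j=2$, $u\ge0$. For $j=1,3$, the inequality $u\ge0$ is the subadditivity of a nonnegative concave function.

Now take $\phi=g_N$ and restrict the integral to $y,z\in[N,\lambda N)$. For $j=3$ take $x$ in the same interval, and for $j=2$ take $x\le N/2$. Then $u=S\ge N/2$. For $j=3$ we have $A_-=0$. For $j=1,2$ we have $z-s\le3N/4$, so $v\ge N/4$. In every case
$$K_jg_N\ge\tfrac N4\,WA_+ .$$
For $j=1,2,3$ respectively, $WA_+$ is comparable to
$$N^{2+3\theta+3\varpi_1},\qquad r(x)\,N^{2+3\varpi_2+\gamma},\qquad N^{3+3\theta+4\varpi_3}.$$
Since $F([N,\lambda N))\asymp e_N/N$, this gives (7). ∎

The choice $x\le N/2$ is what removes the cell decomposition. The kernel $K_2\phi$ vanishes at $x=y=z$, so three waves from one shell give a flux only if they are separated. A wave taken from low frequencies is separated automatically.

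## 3. The cascade: proof of (b) and (c)

Let $F$ be a solution and suppose $0<T<T^*$.

If $c_2>0$, only (b) is at issue, so we may decrease $T$. By (2), $F_0((1,L))>0$ for some $L>1$. By narrow continuity we may therefore assume
$$\inf_{t\le T}\int_{[0,L]}r\,dF_t>0 .\tag{8}$$
In this case take $N\ge2L$ below. If $c_2=0$, take any $N\ge1$.

Identity (6) holds on $[0,T]$ for every $g_N$. For the solution constructed in §4 this is part of the construction. For an arbitrary solution it is Lemma 3.

Since the energy is conserved on $[0,T]$,
$$H_N(t):=\langle(\omega-N)_+,F_t\rangle=E-\langle g_N,F_t\rangle .$$
Fix $j$ with $c_j>0$, and write $\beta=\beta_j$, $m=m_j$. By (6) and Lemma 1,
$$H_N'\gtrsim N^\beta e_N^m\quad\text{a.e. on }[0,T].$$
The constant is independent of $N$. When $c_2=0$, it depends only on the coefficients of the equation.

Put $N_i=\lambda^iN$, $\rho=\lambda^{-\beta/m}$ and $a_i=(1-\rho)\rho^i$ for $i\ge0$. Then $\sum a_i=1$ and $N_i^\beta\asymp N^\beta a_i^{-m}$. The function
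$$Y=\sum_{i\ge0}a_iH_{N_i}$$
is absolutely continuous by monotone convergence, and
$$a_0H_N\le Y\le H_N\le\sum_ie_{N_i}.$$
Jensen's inequality gives
$$Y'\gtrsim N^\beta\sum_ia_i\Big(\frac{e_{N_i}}{a_i}\Big)^m\ge N^\beta\Big(\sum_ie_{N_i}\Big)^m\ge N^\beta\,Y^m .$$
If $H_N(0)>0$, integrating $-(Y^{1-m})'\gtrsim N^\beta$ over $[0,T]$ yields
$$T\lesssim N^{-\beta}H_N(0)^{1-m}.$$
When $c_2=0$, letting $T\uparrow T^*$ proves (c).

Under (2), $H_N(0)\ge\frac12\int_{[2N,\infty)}\omega\,dF_0\gtrsim N^{-\sigma}$ for large $N$. Hence $T\lesssim N^{\sigma(m-1)-\beta}$. Under the hypothesis of (b) this tends to $0$ as $N\to\infty$, contradicting $T>0$. This proves (b). ∎

## 4. Existence: proof of (a)

Let $\mathcal T$ be the space of Lipschitz functions on $[0,\infty)$ that are constant near infinity. It contains $1$, every $g_N$, and $C_c^2$. Put
$$\|\phi\|=\sup|\phi|+\operatorname{ess\,sup}\,(1+\omega)|\phi'(\omega)| .$$
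Let $\Pi$ be the product of $1+\omega$ over the two or three integration variables. For $j=2$ and $z\ge2$, put
$$Z=W\,y\,z^{\kappa_2+\gamma}\asymp r(x)\,r(y)\,y^{1-\theta}z^{2\varpi_2+\theta+\gamma}.$$
The hypotheses give $\gamma\ge\theta>0$ and $2\varpi_2+\theta+\gamma\le1-\theta$. In particular,
$$Z\le C_N\,z^{1-\theta}\qquad\text{when }y\le N .\tag{9}$$

**Lemma 2.** *Let $\phi\in\mathcal T$ with $\|\phi\|\le1$. Then $K_j\phi$ is continuous, and:*

1. *For $j=1,3$, we have $|K_j\phi|\lesssim WA_+\lesssim\Pi$.*
2. *For $j=2$ and $0<z\le2$, we have $|K_2\phi|\lesssim yWA_+\lesssim(y/z)^{1-\theta}z^\gamma$.*
3. *For $j=2$ and $z\ge2$, we have $|K_2\phi|\lesssim Z$. If also $x\le y/2$, then $Z\lesssim W(A_+-A_-)$.*

*Proof.* 1. For $z\ge1$, the factors $p(z)P(z+s)$ and $q(z)Q(z+s)$ are $O(z^{1+3\theta+2\varpi_j})=O(z)$. The remaining factors grow at most linearly.

2. Since $s\le y$, and $z-y=x-w\le y$ when $w>0$, the differences in (4) are $O(y)$. Also $W\lesssim(yz)^{-\theta}$ and $A_+\le R(2z)(2z)^\gamma\lesssim z^{2\theta-1+\gamma}$.

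3. We have $A_+\asymp z^{1+\kappa_2+\gamma}$, which gives the upper bound when $y\ge z/2$. When $y<z/2$, we have $A_0=0$ and $z-s\ge z/2\ge1$. The derivative bounds on $R$ and $\phi$ then give $A_+-A_-\lesssim yz^{\kappa_2+\gamma}$ and $|v|\lesssim y/z$. The upper bound follows from (5). For the last claim, note that $s\ge y/2$ and
$$A_+-A_-\ge z^\gamma\big(R(z+s)-R(z)\big)\gtrsim s\,z^{\kappa_2+\gamma}.$$

Because $P,Q,R$ vanish at $0$, continuity is clear except for $j=2$ at $y=0$. There, bounds 2 and 3 show that $K_2\phi\to0$ locally uniformly as $y\to0$. ∎

**Step 1: truncation.** Multiply $W$ by $\eta_n$, where $\eta_n=\mathbf 1_{z\le n}$ for $j=1,3$, and $\eta_n=\mathbf 1_{z\le n}\min(1,ny)$ for $j=2$. All the rates are now bounded; near the origin this is Lemma 2(2).

Collisions remove waves only at $x$, $y$ or $z$. So the truncated equation has the form $\dot F=G(F)-\Lambda(F)F$. The measure $G(F)$ and the bounded function $\Lambda(F)$ are sums of bounded multilinear expressions in $F$, and are nonnegative when $F\ge0$.

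Solve $\dot F=G(|F|)-\Lambda(|F|)F$ with datum $F_0$ by Picard iteration in the total variation norm. The integrating factor $\exp\int\Lambda$ shows that the solution $F^n$ is nonnegative. By Lemma 1, $\langle1,F^n_t\rangle$ and $\langle g_N,F^n_t\rangle$ are nonincreasing in $t$. Hence $F^n$ is global, has mass at most $M$ and energy at most $E$, and satisfies
$$c_j\int_0^\infty\!\!\int\eta_nK_jg_N\;d(F_t^n)^\otimes\,dt\le E\qquad\text{for all }j,N,n.\tag{10}$$

**Step 2: a limit.** Apply Helly's selection theorem to the monotone functions $t\mapsto\langle\phi,F_t^n\rangle$, for $\phi=1$ and for $\phi=g_N$ with $N$ rational. Along a diagonal subsequence they converge for every $t$. These $\phi$ span a dense subspace of $C([0,\infty])$, and the energy bound gives tightness. So $F^n_t\to F_t$ narrowly for every $t$. The limit has mass at most $M$ and energy at most $E$.

**Step 3: the flux controls high frequencies.** Fix $T$, an index $j$ with $c_j>0$, and $\phi\in\mathcal T$ constant on $[L,\infty)$, where $L\ge1$. Constants may now depend on $T,\phi,M,E$. We claim that
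$$\lim_{B\to\infty}\ \sup_n\int_0^T\!\!\int_{z>B}\eta_n|K_j\phi|\;d(F^n_t)^\otimes\,dt=0 .\tag{11}$$

Let $j=1$ or $3$, and compute $e_N$ for the restriction of $F^n_t$ to $[0,n]$. By (7), (10) and Hölder's inequality, $\int_0^Te_N\,dt\lesssim N^{-\beta_j/m_j}$. By Lemma 2(1), the integral in (11) is at most a constant times
$$\sum_{i\ge0}\int_0^Te_{\lambda^iB}\,dt\lesssim B^{-\beta_j/m_j}.$$

Let $j=2$ and $N\ge4L$. On $\{y\ge N\}$ we have $|K_2\phi|\lesssim N^{-1}K_2g_N$, as two cases show.

* If $x\le N/2$, then $u\ge N/2$ for $g_N$. Lemmas 1 and 2(3) give $K_2g_N\gtrsim NZ\gtrsim N|K_2\phi|$.
* If $x>N/2$, then $u=v=0$ for $\phi$, and also $u_0=0$ unless $w\le L$. When $0<w\le L$, the value of $u_0$ for $g_N$ is $\min(x,N)-w\ge N/4$.

By (10), the region $\{y\ge N\}$ contributes $O(1/N)$ to (11). By (9) and the energy bound, the region $\{y<N,\ z>B\}$ contributes at most $C_NB^{-\theta}$. Letting $B\to\infty$ and then $N\to\infty$ proves (11).

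**Step 4: passage to the limit.** By Lemma 2, $K_j\phi$ is continuous and $\eta_nK_j\phi\to K_j\phi$ locally uniformly. Insert a continuous, compactly supported cutoff in the frequencies. The space-time integrals of $\eta_nK_j\phi$ and $\eta_n|K_j\phi|$ then converge to those of $K_j\phi$ and $|K_j\phi|$ for $F$, by narrow convergence and dominated convergence in $t$.

It follows that the tail bound (11) also holds for $F$, and that the cutoff can be removed. Thus (6) holds, with absolutely convergent integrals, for every $\phi\in\mathcal T$. Together with tightness, this makes $F$ narrowly continuous. ∎

## 5. Arbitrary solutions

Sections 2–4 prove the theorem for the constructed solution. The next lemma is needed only to extend (b) and (c) to every solution.

**Lemma 3.** *Let $F$ be a solution with bounded energy on $[0,T]$. If $c_2>0$, assume (8). Then (6) holds on $[0,T]$ for every $g_N$.*

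*Proof.* Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Mollify $\max(g_N,2/n)$ at scale $1/n$ and multiply by $\chi(\omega/n)$. This gives admissible test functions that converge pointwise to $g_N$ and are bounded in $\|\cdot\|$.

We apply dominated convergence with the bounds of Lemma 2. Mass and energy are bounded on $[0,T]$. In view of (9), it remains only to show that $Z\mathbf 1_{y\ge2L}$ is integrable for $dF_t^{\otimes3}dt$ when $c_2>0$.

Take the admissible test function $\psi=\chi(\omega/L)$. On $\{x\le L,\ y\ge2L\}$ it has $u=-1$, $v\le0$ and $A_0u_0=0$. So on this set
$$-K_2\psi\ge W(A_+-A_-)\gtrsim Z,\tag{12}$$
and $Z$ is integrable there. Now $Z=r(x)J(y,z)$, with $J$ independent of $x$. By (8), $J\mathbf 1_{2L\le y\le z}$ is integrable for $dF_t^{\otimes2}dt$. Since $\langle r,F_t\rangle\lesssim\langle1+\omega,F_t\rangle$ is bounded, $Z\mathbf 1_{y\ge2L}$ is integrable. ∎

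## 6. Two remarks on the formulation in [ST]

Nothing in this section is used above.

### 6.1 The $C^1$ requirement cannot be kept in general

Assumption X of [ST] allows $3\varpi_2+\gamma>0$. An example is given by pure powers $p,q,r$ with
$$\theta=\tfrac14,\quad\varpi_1=\varpi_3=-\tfrac38,\quad\varpi_2=-\tfrac14,\quad\kappa_2=-\tfrac34,\quad\gamma=1,\quad\alpha=\tfrac78 .\tag{13}$$
Take $c_1=c_3=0$, any $\sigma$ with $0<2\sigma\le3\varpi_2+\gamma$, and $F_0=\omega^{-2-\sigma}\mathbf 1_{\omega\ge1}\,d\omega$. This datum has finite mass and energy and satisfies (2).

Let $\psi$ be as in Lemma 3, with $L=2$. For $z>4L$ each term of (5) is nonpositive, so the continuous function $-K_2\psi$ is bounded below. By (12), each block $\{x\le2,\ N\le y\le z<2N\}$ with $N\ge4$ contributes at least $cN^{3\varpi_2+\gamma-2\sigma}\ge c$ to $\int(-K_2\psi)\,dF_0^{\otimes3}$. This integral is therefore $+\infty$.

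By lower semicontinuity and (6), every solution satisfies
$$\frac{\langle\psi,F_t\rangle-\langle\psi,F_0\rangle}{t}\longrightarrow+\infty\qquad(t\downarrow0).$$
So no solution is $C^1$ on $[0,\infty)$, even in the weak sense.

There is also a positive statement. Suppose $3\theta+2\varpi_j<0$ for each $j\in\{1,3\}$ with $c_j>0$, and $3\varpi_2+\gamma<0$ if $c_2>0$. The proof of Lemma 2 then gives $K_j\phi=o(\Pi)$ as $z\to\infty$. For the solution in (a), the collision integrals are thus continuous in time, and $\langle\phi,F_t\rangle$ is $C^1$ for all $\phi\in\mathcal T$. If moreover $c_2=0$, the rates themselves are $o(\Pi)$, and $F$ is $C^1$ in total variation.

### 6.2 The angular integration

Let $k_1,k_2$ be independent and uniform on spheres of radii $\rho_1,\rho_2$. Their sum has density $(8\pi\rho_1\rho_2|k|)^{-1}$ on $|\rho_1-\rho_2|<|k|<\rho_1+\rho_2$. So for a resonant triple, the angular mean of the momentum delta function is $(8\pi\prod\rho_i)^{-1}$.

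For four radii $\rho_1\le\dots\le\rho_4$, integrating the product of two such densities gives the mean
$$\frac{\ell}{16\pi\prod\rho_i},\qquad\ell=\min(2\rho_1,\ \rho_1+\rho_2+\rho_3-\rho_4)_+ .$$
On a $2\leftrightarrow2$ resonance, concavity of $\omega^\theta$ gives $\ell=2\rho_1$. Therefore (1) is the radial form of the three-dimensional equation with kernels
$$\prod|k_i|\,p(\omega_i),\qquad(\max\omega_i)^\gamma\prod r(\omega_i),\qquad\ell^{-1}\prod|k_i|\,q(\omega_i).$$

The second kernel is the one printed in [ST]. The first and third are printed there without the factors $|k_i|$, and with $\rho_1+\rho_2+\rho_3-\rho_4$ in place of $\ell$. The radial forms on which that paper works [ST, Lemmas 5–7] are nevertheless exactly (1).

The theorem has to be read as a statement about (1). To see this, take (13) and $c_2=c_3=0$. The printed 3-wave kernel would replace $p,P$ in §2 by $\omega^{3/8},\omega^{1/8}$. Then
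$$0\le K_1g_N\lesssim y^{11/8}z^{1/2}\,\mathbf 1_{z\ge N/2}\lesssim N^{-1/8}\,yz .$$
Letting $N\to\infty$ in (6), every solution with locally bounded energy would conserve its energy for all time.
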